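\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\eff{{\rm eff}}
\def\Var{{\rm Var}\,}
\def\Mf{M_{\rm f}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}

\begin{document}

\title{Statistical stability of resolution enhancement\\ in virtual source array imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider imaging of a reflector through a scattering medium by migration of the cross correlations recorded on a passive array. Garnier and Papanicolaou showed that, in the random paraxial regime, scattering enlarges the effective aperture of a finite source array and so improves the resolution. Their formula gives the mean image. We determine when it gives the image formed in one realization of the medium. The medium is fixed, its scattering strength is arbitrary, and its thickness $L$ is large. We prove that the time-harmonic image is self-averaging if and only if $a_*b/(\lambda L)\to\infty$, where $b$ is the source aperture, $a_*$ the illuminated receiver aperture and $\lambda$ the wavelength. For $b\le L^{3/2-\eps}$ this number is the exact order of the signal-to-noise ratio, and we compute the constant. The proof rests on a decay estimate for the fourth-order cumulant of the It\^o-Schr\"odinger equation that requires no small parameter. The same estimate shows that the scintillation index of a plane wave tends to one.
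\end{abstract}

\section{Introduction}

In virtual source array imaging \cite{BC} a reflector is hidden behind a scattering slab $0<z<L$. Sources at $\vec x_s=(x_s,0)$, $x_s\in\RR^2$, emit pulses on one side of the slab. Passive receivers at $\vec x_q=(x_q,L)$, $q=1,\dots,N_{\rm q}$, record the signals $p(t,\vec x_q;\vec x_s)$ on the other side. The reflector is at $(y,L_y)$, with $L_y>L$. One computes the cross correlations
\[
\mathcal C(\tau,\vec x_q,\vec x_{q'})=\sum_s\int p(t,\vec x_q;\vec x_s)\,p(t+\tau,\vec x_{q'};\vec x_s)\,dt
\]
and migrates them to a search point $\vec y^{\,S}$ with the travel times of a homogeneous medium of speed $c_0$:
\begin{equation}\label{mig}
\mathcal I(\vec y^{\,S})=\frac1{N_{\rm q}^2}\sum_{q,q'}\mathcal C\Big(\frac{|\vec x_q-\vec y^{\,S}|+|\vec y^{\,S}-\vec x_{q'}|}{c_0},\vec x_q,\vec x_{q'}\Big).
\end{equation}
Garnier and Papanicolaou proved in \cite{GP12} that the slab has no effect on this image when the sources cover the plane $z=0$. In \cite{GP14} (see also \cite[Chapter 10]{book}) they treated a source array of finite radius $b$. Their main result is that, in the paraxial regime, the resolution is governed by the effective apertures
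\begin{equation}\label{beff}
b_\eff^2=b^2+\frac{\bar\gamma_2L^3}{3},\qquad a_\eff=\theta_0\,b_\eff,\qquad \theta_0=\frac{L_y-L}{L_y},
\end{equation}
where $\bar\gamma_2$ measures the strength of the scattering. Thus scattering improves the resolution.

The derivation in \cite{GP14} replaces a product of two random Green's functions by its expectation, so it computes the mean image. An experiment, however, takes place in a single medium. Self-averaging is known for the paraxial model after a further limit is taken, such as a broad beam or high-frequency limit \cite{PRS04,PRS07,BP}. The most precise results concern the scintillation regime, in which the covariance of the medium tends to zero while the beams become wide. In that regime Garnier and S\o lna computed fourth-order moments \cite{GS14,GS16} and the signal-to-noise ratio of time reversal \cite{GS17,GS22}, and Bal and Nair proved that the field becomes Gaussian \cite{BN}. For virtual source imaging itself, the signal-to-noise ratio was obtained in \cite{GPST} with a Kronecker model in place of the wave equation.

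In this paper we fix the medium and let $L$ grow, which is the most direct way to make $b_\eff$ much larger than $b$. We know of no earlier proof of self-averaging in this limit. The introduction of \cite{BN} describes the direct large-distance analysis of the model as apparently out of range.

We use the model of \cite{GP14}. At wavenumber $k=\omega/c_0=2\pi/\lambda$ the field in the slab obeys the It\^o-Schr\"odinger equation \cite{DP,GS09}
\begin{equation}\label{IS}
dU=\frac{i}{2k}\Delta U\,dz+\frac{ik}2\,U\circ dB(x,z),\qquad
\EE[B(x,z)B(x',z')]=(z\wedge z')\,\gamma_0(x-x'),
\end{equation}
where $B$ is a centered Gaussian field. Let $\hat G(x;x_s)$ be its fundamental solution from $(x_s,0)$ to $(x,L)$. The sources have density $\psi(x)=e^{-|x|^2/b^2}$ and the receivers fill the square $\cA=[-a/2,a/2]^2$. Put $\ell=L_y-L$ and $e_y(x)=\exp(ik|x-y|^2/(2\ell))$.

The contribution of the reflector to $\mathcal C$ is given in \cite[Section 3.3]{GP14}, in the Born approximation and before any averaging. At lag $2\ell/c_0+s$ its positive-frequency part is
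\[
\int_0^\infty w(\omega)e^{-i\omega s}e_y(x_{q'})\iint\psi(x_s)e_y(x)\hat G(x;x_s)\overline{\hat G(x_q;x_s)}\,dx\,dx_s\,d\omega,
\qquad w(\omega)=-\frac{i\sigma_{\rm ref}\,\omega^3|\hat f_0(\omega)|^2}{4\pi^3c_0\ell^2},
\]
where $f_0$ is the pulse and $\sigma_{\rm ref}$ the reflectivity. With paraxial travel times and $\vec y^{\,S}=(y+\xi,L_y+\eta)$, the imaging function (\ref{mig}) becomes
\begin{align}
\mathcal I(\xi,\eta)&=\int_0^\infty w(\omega)e^{-2ik\eta}\,\mathcal S(\xi)\,\cJ(\xi)\,d\omega,\qquad
\mathcal S(\xi)=\frac1{a^2}\int_{\cA}e_y\overline{e_{y+\xi}}\,dx,\label{Idef}\\
\cJ(\xi)&=\frac1{a^2}\int\psi(x_s)\Big(\int\hat G(x;x_s)e_y(x)\,dx\Big)\overline{\Big(\int_{\cA}\hat G(x;x_s)e_{y+\xi}(x)\,dx\Big)}\,dx_s.\label{Jdef}
\end{align}
These formulas are our starting point. The factor $\mathcal S$ is a deterministic sinc profile, with $|\mathcal S|\le1=\mathcal S(0)$. All the randomness is in $\cJ$, which we call the time-harmonic image. The prediction of \cite{GP14} is that $\cJ$ can be replaced by
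\begin{equation}\label{Jeff}
\cJ_\eff(\xi)=\frac{b^2}{a^2b_\eff^2}\int_{\cA}\exp\Big(-\frac{|x-yL/L_y|^2}{a_\eff^2}\Big)e_y(x)\overline{e_{y+\xi}(x)}\,dx .
\end{equation}
We write $\mathcal I_\eff$ for (\ref{Idef}) with $\cJ_\eff$ in place of $\cJ$.

\section{Summary of the results}

A count of speckle grains suggests the answer. By reciprocity, (\ref{Jdef}) is the overlap on the source array of two waves sent through the slab from the receiver side. Each has grains of diameter about $L^{-1/2}$, so the source array contains about $b^2L$ grains. The second wave is cut off by the receiver array, and its squared correlation coefficient with the first is about $a_*^2/L^3$, where
\[
a_*=\min(a,a_\eff).
\]
If the grains were independent, the signal-to-noise ratio would be of order $a_*b/L$. We prove that this order is correct.

Lengths are measured in a fixed unit, such as the correlation length of the medium. We assume that $\gamma_0$ is a Schwartz function with $\gamma_0(x)=\gamma_0(0)-\bar\gamma_2|x|^2+O(|x|^4)$ and $\bar\gamma_2>0$. We fix a number $A\ge2$, as large as we like, and assume that
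\begin{equation}\label{H}
\begin{gathered}
L\ge A,\qquad A^{-1}\le k\le A,\qquad \theta_0\ge A^{-1},\qquad b\ge A^{-1},\qquad A^{-1}\le a\le L^A,\\
|y|\le Aa_\eff,\qquad|\xi|\le AL .
\end{gathered}
\end{equation}
Positive constants $c,C$ depend only on $\gamma_0$, $A$ and the exponents in the statement at hand. We write $X\asymp Y$ if $cY\le X\le CY$, and $\Var Z=\EE|Z-\EE Z|^2$. Finally, let
\[
m_0=\int_0^L\Big(1-\frac z{L_y}\Big)^2dz,\qquad m_1=\int_0^Lz\Big(1-\frac z{L_y}\Big)dz,\qquad
\beta^2=\bar\gamma_2\Big(\frac{L^3}3-\frac{m_1^2}{2m_0}\Big).
\]
By the Cauchy-Schwarz inequality, $\bar\gamma_2L^3/6\le\beta^2\le\bar\gamma_2L^3/3$.

\begin{theorem}\label{main}
Assume {\rm(\ref{H})} and let $0<\eps\le1/2$.

{\rm(i)} For all apertures,
\[
|\EE\cJ(\xi)-\cJ_\eff(\xi)|\le CL^{-1+\eps}\cJ_\eff(0),\qquad
\Var\cJ(\xi)\le CL^{\eps}\Big(\frac{L}{a_*b}\Big)^2\cJ_\eff(0)^2 .
\]

{\rm(ii)} If $b\le L^{3/2-\eps}$, then
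\begin{equation}\label{var}
\Var\cJ(\xi)=\big(1+O(L^{-\eps/4})\big)\,\frac{\pi\theta_0^2b^2}{\bar\gamma_2k^2m_0\beta^2a^4}\int_{\cA}\exp\Big(-\frac{|x-yL/L_y|^2}{\theta_0^2\beta^2}\Big)dx .
\end{equation}
In particular, $\Var\cJ(\xi)\asymp(L/(a_*b))^2\cJ_\eff(0)^2$ for large $L$.

{\rm(iii)} Let $L\to\infty$, the other parameters varying in any way allowed by {\rm(\ref{H})}. Then
\[
\frac{\EE|\cJ(\xi)-\cJ_\eff(\xi)|^2}{\cJ_\eff(0)^2}\longrightarrow0
\qquad\text{if and only if}\qquad \frac{a_*b}{\lambda L}\longrightarrow\infty .
\]
If this condition holds, and $\hat f_0(\omega)$ vanishes unless $A^{-1}\le|\omega|/c_0\le A$, then also
\[
\frac{\EE|\mathcal I(\xi,\eta)-\mathcal I_\eff(\xi,\eta)|^2}{|\mathcal I_\eff(0,0)|^2}\longrightarrow0 .
\]
\end{theorem}

The theorem has the following consequences.

$\bullet$ The resolution enhancement is seen in a single realization. If $b$ is fixed and $a\ge a_\eff$, then $\cJ$ has width of order $\lambda L_y/b_\eff\asymp L^{-1/2}$, against $\lambda L_y/b$ in a homogeneous medium. Its relative fluctuations are of order $L^{-1/2}$.

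$\bullet$ The Fresnel condition $b_\eff^2/(\lambda L)>L_y/\ell$ of \cite{GP14} does not ensure stability at one frequency. If $a$ and $b$ are fixed, it holds for large $L$, but the noise in $\cJ$ exceeds the peak by a factor of order $L$.

$\bullet$ If $y=0$, $a/a_\eff\to0$ and $b\le L^{3/2-\eps}$, the signal-to-noise ratio is asymptotically independent of the medium. Indeed $m_0\beta^2=\bar\gamma_2L^4(7+4\theta_0+4\theta_0^2)/72$, so that
\[
\frac{|\EE\cJ(0)|^2}{\Var\cJ(0)}\sim\frac{\pi(7+4\theta_0+4\theta_0^2)}{2\theta_0^2}\Big(\frac{ab}{\lambda L}\Big)^2 .
\]

We do not determine the exact variance when $b$ exceeds $L^{3/2-\eps}$, nor for a broadband pulse. In those cases we prove upper bounds only. The randomly layered medium, also studied in \cite{GP14}, is not considered here.

The main step is Proposition \ref{cum}. The fourth-order moment solves a Schr\"odinger equation with a damping term that degenerates along two planes. These correspond to the two pairings of the Gaussian summation rule, long used in the physics of saturated scintillation \cite{Dashen}. After the pairings are subtracted, the rest is square integrable. Its high frequencies leave the two planes and are damped. Its low frequencies are controlled by explicit transport equations. The passage from the free flow to the damped flow is an observability argument of the kind used in stabilization theory \cite{Haraux}.

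\section{Statistics of the Field in the Paraxial Regime}

We write $|x|_*=\min(|x|,1)$ and $b_u^2=b^2+u^3$. Spatial Fourier transforms are taken with the kernel $e^{-i\zeta\cdot x}$. Two elementary inequalities will be used often. If $p(s)$ is affine with slope $v$ on an interval of length $u$, then
\begin{equation}\label{aff}
\int|p(s)|_*^2\,ds\ge cu\big(\max_s|p(s)|_*^2+|uv|_*^2\big).
\end{equation}
This holds because $|p|\ge\frac12\max|p|\ge\frac14u|v|$ on a quarter of the interval. Next, for every $n$,
\begin{equation}\label{poly}
\exp(-cb^2|x|^2-cu|ux|_*^2)\le C(1+b_u^2|x|^2)^{-n}.
\end{equation}
This is clear if $u|x|\le1$. Otherwise use $1+b_u^2|x|^2\le(1+b^2|x|^2)(1+A^2u^3)$.

\subsection{Reduction to Plane Waves}

By reciprocity, the two inner integrals in (\ref{Jdef}) are the values at $z=0$ of solutions of (\ref{IS}) run downward from $z=L$, with data $e_y$ and ${\bf 1}_\cA e_{y+\xi}$. We remove the curvature of these waves by the lens transformation \cite{Talanov}:
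\[
U(z,x)=\frac{\theta_0}{\theta}\exp\Big(\frac{ik|x-y|^2}{2(L_y-z)}\Big)\phi(t,X),\qquad
\theta=1-\frac z{L_y},\quad X=y+\frac{x-y}\theta,\quad t=T-\frac z{k\theta}.
\]
Here $T=L/(k\theta_0)$, so $T\ge1$ and $T\asymp L$. As $z$ decreases from $L$ to $0$, $t$ increases from $0$ to $T$, with $dt=-dz/(k\theta^2)$. Substitution gives
\begin{equation}\label{lens}
d\phi=\frac i2\Delta\phi\,dt+i\phi\circ d\tilde B,\qquad
\EE[d\tilde B(X)\,d\tilde B(X')]=R_t(X-X')\,dt,\qquad R_t(X)=\frac{k^3\theta^2}4\gamma_0(\theta X).
\end{equation}
We put $D_t=R_t(0)-R_t$. In the rest of this section we use only that $A^{-1}\le\theta(t)\le1$.

Let $\phi_\kappa$ be the solution with datum $e^{i\kappa\cdot X}$. It is the sum of its It\^o-Duhamel series, whose $n$th term is a multiple Wiener integral with second moment at most $(Ct)^n/n!$. By hypercontractivity the series converges in every $L^p$, uniformly in $\kappa$ and $X$.

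We use two classical facts \cite{DP,Ishimaru,BN}. First, square integrable solutions conserve their $L^2$ norm. Second, the expectation $\mathcal M$ of a product of solutions at points $x_j$ satisfies
\begin{equation}\label{mom}
\partial_t\mathcal M=\frac i2\sum_j\epsilon_j\Delta_{x_j}\mathcal M-\frac12\sum_{j,l}\epsilon_j\epsilon_lR_t(x_j-x_l)\,\mathcal M,
\end{equation}
where $\epsilon_j=-1$ for a conjugated factor and $\epsilon_j=1$ otherwise. The deterministic equations below are all bounded perturbations of constant-coefficient flows. They are solved by Duhamel series, which converge both among Fourier transforms of finite measures and in Sobolev spaces.

The two data become $1$ and
\[
\chi(X)=({\bf 1}_\cA\,e_{y+\xi}\,\overline{e_y})(yL/L_y+\theta_0X).
\]
Up to a constant phase, $\chi$ is the indicator of a square of side $a/\theta_0$ times $e^{i\kappa^0\cdot X}$, where $\kappa^0=-k\xi/L_y$ is bounded. We obtain
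\begin{equation}\label{dec}
\cJ(\xi)=\frac{\theta_0^2}{(2\pi a)^2}\int\overline{\hat\chi(\kappa)}\,I(\kappa)\,d\kappa,\qquad
I(\kappa)=\int\psi(X)\,\phi_0(T,X)\,\overline{\phi_\kappa(T,X)}\,dX .
\end{equation}
The $\kappa$ integral is the mean square limit of the integrals over large discs. Indeed, conservation of the norm and $\EE|\phi_0|^2=1$ give $\EE|\cJ|^2\le a^{-4}\|\psi\|_2^2\|\chi\|_2^2$ for any $\chi\in L^2$.

\subsection{The Fourth-Order Moment Equation}

Fix $\kappa,\kappa'$ and let $P=\kappa-\kappa'$, $\bar\kappa=(\kappa+\kappa')/2$. Consider
\[
\mathcal M=\EE\big[\phi_0(t,x_1)\phi_{\kappa'}(t,x_2)\overline{\phi_\kappa(t,x_3)\phi_0(t,x_4)}\big].
\]
We use the standard coordinates \cite{Ishimaru,GS16}
\[
x_{1,2}=\bar x+\tfrac12(h\pm r_3),\qquad x_{3,4}=\bar x-\tfrac12(h\pm r_4),\qquad r_3=r_1+r_2,\quad r_4=r_1-r_2 .
\]
The differential operator in (\ref{mom}) becomes $\frac i2\nabla_{\bar x}\cdot\nabla_h+i\Box$, with $\Box=\nabla_{r_1}\cdot\nabla_{r_2}$. The moment depends on $\bar x$ through the factor $e^{-iP\cdot\bar x}$. Along the characteristic $h=h(t)=(T-t)P/2$ we therefore have $\mathcal M=e^{-iP\cdot\bar x}M(t,r_1,r_2)$, where
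\begin{equation}\label{Meq}
\partial_tM=i\Box M-VM,\qquad V=V_0+W_1+W_2+W_3+W_4,\qquad V_0=2R_t(0),
\end{equation}
\[
W_j=-R_t(h+r_j)-R_t(h-r_j)\quad(j=1,2),\qquad W_j=R_t(r_j)\quad(j=3,4).
\]
In the absence of $V$ the solution would be the plane wave
\[
\Mf=\exp\big(ip_1\cdot r_1+ip_2\cdot r_2+i\bar\kappa\cdot P(T+t)/2\big),\qquad p_1=P/2,\quad p_2=-\bar\kappa .
\]
Put $V_j=V_0+W_j$ for $1\le j\le4$, and $\rho_j=|r_j|_*^2+|h(t)|_*^2$ for $j=1,2$. For a function of $(r_1,r_2)$, a hat denotes the Fourier transform in $r_2$ alone.

\begin{lemma}\label{pot}
{\rm(a)} We have $V\ge c(|r_1|_*^2|r_2|_*^2+|h|_*^2)$, $V_1\ge c\rho_1$, $V_2\ge c\rho_2$ and $V_0,V_3,V_4\ge c$.

{\rm(b)} For $1\le p\le\infty$,
\[
\|(V-V_1)(r_1,\cdot)\|_{L^p}\le C\rho_1,\qquad |\widehat{(V-V_1)}(r_1,q)|\le C|q|_*^2(|r_1|^2+|h|^2).
\]
The same holds with the indices $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
Write $R_t(x)=\int\cos(q\cdot x)\nu(q)\,dq$. Then $\nu\ge0$, and $\nu\ge c$ on a disc $Q\subset\{|q|\le C\}$ of radius at least $c$. For $x\ne0$ and $\delta\le1/2$, the sets
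\[
\{q\in Q:|\sin(q\cdot x/2)|<\delta|x|_*\},\qquad\{q\in Q:|\cos(q\cdot x/2)|<\delta\}
\]
have area at most $C\delta$. The first lies in at most $C(1+|x|)$ strips of width $C\delta|x|_*/|x|$, and the second in at most $C|x|$ strips of width $C\delta/|x|$. Now
\begin{align*}
V&=\frac12\int\big|e^{iq\cdot x_1}+e^{iq\cdot x_2}-e^{iq\cdot x_3}-e^{iq\cdot x_4}\big|^2\nu\,dq\\
&=8\int\Big(\cos^2\frac{q\cdot h}2\sin^2\frac{q\cdot r_1}2\sin^2\frac{q\cdot r_2}2+\sin^2\frac{q\cdot h}2\cos^2\frac{q\cdot r_1}2\cos^2\frac{q\cdot r_2}2\Big)\nu\,dq .
\end{align*}
For a small fixed $\delta$, the exceptional sets of $h,r_1,r_2$ cover at most half of $Q$. This gives the bound on $V$. In the same way $D_t(x)\ge c|x|_*^2$, which bounds $V_j=D_t(h+r_j)+D_t(h-r_j)$ for $j=1,2$. Also $V_0,V_3,V_4\ge R_t(0)$.

For (b), note that
\[
V-V_1=R_t(r_2+r_1)+R_t(r_2-r_1)-R_t(r_2+h)-R_t(r_2-h).
\]
This is the difference of two symmetric second differences of $R_t$. Its transform is $2\hat R_t(q)(\cos q\cdot r_1-\cos q\cdot h)$.
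\end{proof}

\noindent{\bf Normalization.} Let $c_*$ be half the constant in Lemma \ref{pot}(a). From now on we subtract $c_*|h(t)|_*^2$ from $V_0$, and hence from $V$ and every $V_j$, without changing notation. This multiplies $M$ by $e^{\Lambda(t)}$, where $\Lambda(t)=c_*\int_0^t|h(s)|_*^2ds$. Lemma \ref{pot} and (\ref{Meq}) remain valid.

\medskip
For $0\le j\le4$ let $M_j$ solve (\ref{Meq}) with $V_j$ in place of $V$ and the same initial value. These are the terms built from first- and second-order moments. Since $W_j$ depends only on $r_j$, we can write
\[
M_j-M_0=\Mf\,g_j(t,r_j),\qquad 1\le j\le4 .
\]

\begin{lemma}\label{pair}
For $j=1,2$, $n=0,1$, $p=1,2$ and every integer $m\ge0$,
\[
\|\rho_j^ng_j\|_{L^p(\RR^2)}\le C(1+t)^{-n-1/p},\qquad\|g_j\|_{H^m}\le C(1+t)^{m/2}.
\]
For $j=3,4$ we have $\|g_j\|_{H^m}+\|\hat g_j\|_\infty\le Ce^{-ct}$.
\end{lemma}

\begin{proof}
We treat $j=1$ and $j=3$, the other two cases being the same. By the method of characteristics and (\ref{aff}),
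\begin{equation}\label{M1}
M_1=\Mf e^{-\Xi},\qquad\Xi=\int_0^tV_1(s,r_1-(t-s)p_2)\,ds\ge ct(\rho_1+|tp_2|_*^2).
\end{equation}
Hence $|g_1|\le e^{-ct\rho_1}\min(1,\int_0^t|W_1|ds)$, with $W_1$ evaluated on the characteristic. We use the first entry of the minimum for $|r_1|\le1$. For $|r_1|\ge1$ the second entry gives an $L^p$ norm at most $Cte^{-ct}$. This proves the first bound.

A nonnegative function with bounded second derivatives satisfies $|\nabla V_1|\le C\sqrt{V_1}$. So $|\nabla\Xi|\le C\sqrt{t\Xi}$, while the higher derivatives of $\Xi$ are $O(t)$. It follows that $|\partial^\alpha e^{-\Xi}|\le C(1+t)^{|\alpha|/2}$, which suffices for $|r_1|\le1$. For $|r_1|\ge1$ we have $e^{-\Xi}\le e^{-ct}$, and every derivative of $\Xi$ has $L^2$ norm $O(t)$. This proves the second bound.

The function $g_3$ starts from zero and solves
\[
\partial_tg_3=i\Delta g_3-(p_1+p_2)\cdot\nabla g_3-V_3g_3-W_3e^{-\int_0^tV_0}.
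\]
Since $V_3\ge c$, the energy estimate and induction on $m$ give the $H^m$ bound. Now write $V_3=V_0+W_3$ and use $\|W_3g_3\|_1\le C\|g_3\|_2$. Duhamel's formula in Fourier variables gives the bound on $\hat g_3$.
\end{proof}

Let $S_1(t,s)$ be the propagator of $\partial_t=i\Box-V_1$, and put $u=t-s$. After the Fourier transform in $r_2$ this is a damped transport equation. By (\ref{aff}),
\begin{equation}\label{S1}
\widehat{S_1(t,s)f}\,(r_1+u\zeta,\zeta)=\mu\,\hat f(r_1,\zeta),\qquad
0<\mu\le\exp\big(-cu(|r_1|_*^2+|h(s)|_*^2+|u\zeta|_*^2)\big).
\end{equation}

\subsection{Decay of the Cumulant}

Define
\begin{equation}\label{Kdef}
K=M-M_0-\sum_{j=1}^4(M_j-M_0).
\end{equation}
The next proposition says that this remainder decays for every fixed medium. Below, $\|\cdot\|$ is the norm of $L^2(\RR^4)$.

\begin{proposition}\label{cum}
For every $\eps>0$, uniformly in $\kappa$, $\kappa'$ and $0\le t\le T$,
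\[
\|K(t)\|\le C(1+t)^{-3/2},\qquad\sup_{r_1}\|K(t,r_1,\cdot)\|_{L^2}\le C(1+t)^{-1+\eps},\qquad\|K(t)\|_\infty\le C(1+t)^{-1/2+\eps}.
\]
\end{proposition}

In particular, take $\kappa=\kappa'=0$ and $r_1=r_2=0$. Then $M_1=M_2=1$, and $M_0,M_3,M_4$ are exponentially small. Hence
\[
\EE|\phi_0(t,X)|^4=2+O(t^{-1/2+\eps}).
\]
The choice $\theta\equiv1$ is allowed, so the scintillation index of a plane wave in (\ref{IS}) tends to one. This was obtained in the scintillation regime in \cite{GS14,BN}.

\begin{proof}
{\it Step 1. The source.} From (\ref{Meq}) and (\ref{Kdef}), $K(0)=0$ and
\[
\partial_tK=i\Box K-VK+F,\qquad F=-\sum_{j=1}^4F_j,\qquad F_j=(V-V_j)\Mf g_j .
\]
Let $\|f\|_\sharp$ be the $L^2(dr_1)$ norm of $\sup_\zeta|\hat f(r_1,\zeta)|$. It is at most $\|f\|_{L^2_{r_1}L^1_{r_2}}$. We claim that
\begin{equation}\label{F}
\|F\|+\|F\|_\sharp\le C(1+t)^{-3/2},\qquad\|F/\Mf\|_{H^m}\le C(1+t)^{m/2}.
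\end{equation}
By Lemma \ref{pot}(b), both $\|F_1\|$ and $\|F_1\|_\sharp$ are at most $C\|\rho_1g_1\|_2$. Likewise $\|F_2\|\le C\|\rho_2g_2\|_2$ and, by Minkowski's inequality, $\|F_2\|_\sharp\le C\|\rho_2g_2\|_1$.

For $j=3,4$, $F_j/\Mf$ is the sum of the products $W_i(r_i)g_j(r_j)$ with $i\ne j$. The pair $(r_i,r_j)$ is a linear coordinate system, so the $H^m$ norm of each product is at most $C\|g_j\|_{H^m}$. The corresponding term of $F_j$ has $\sharp$ norm at most $\|W_1\|_2\|\hat g_j\|_\infty$ if $i=1$. If $i\ne1$, Young's inequality bounds this norm by $C\|W_i\|_1\|g_j\|_2$.

Finally, all derivatives of $V-V_1$ are bounded in $L^2(dr_2)$ uniformly in $r_1$, so $\|F_1/\Mf\|_{H^m}\le C\|g_1\|_{H^m}$, and similarly for $F_2$. Lemma \ref{pair} now gives (\ref{F}).

Since $V\ge0$, we have $\|K(t)\|\le\int_0^t\|F\|\le C$. Our aim is to bound
\[
N=\sup_{t\le T}(1+t)^{3/2}\|K(t)\|
\]
independently of $T$.

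{\it Step 2. Low frequencies.} Let $0<\delta\le1$. Let $\Pi_1$ be the projection on frequencies of size at most $\delta$ in the variable $r_2$, and $\Pi_2$ the same projection in $r_1$. With $u=t-s$,
\[
\int_{|\zeta|\le\delta}e^{-2cu|u\zeta|_*^2}d\zeta\le C\min(\delta^2,(1+u)^{-3}).
\]
By (\ref{S1}), therefore, $\|\Pi_1S_1(t,s)F(s)\|\le C(1+u)^{-3/2}\|F(s)\|_\sharp$. Lemma \ref{pot}(b) gives
\begin{equation}\label{VK}
|\widehat{(V-V_1)K}(r_1,\zeta)|\le C\rho_1\|K(r_1,\cdot)\|_{L^2},
\end{equation}
and $\rho_1e^{-cu\rho_1}\le C(1+u)^{-1}$. Using (\ref{S1}) again,
\[
\|\Pi_1S_1(t,s)(V-V_1)K(s)\|\le C\,\frac{\min(\delta,(1+u)^{-3/2})}{1+u}\|K(s)\|\le\frac{C\delta^{1/2}}{(1+u)^{7/4}}\|K(s)\| .
\]
We insert these two bounds in $K(t)=\int_0^tS_1(t,s)[F-(V-V_1)K](s)\,ds$. The same argument applies with $r_1$ and $r_2$ exchanged. Thus
\begin{equation}\label{low}
\|\Pi_jK(t)\|\le C_1(1+\delta^{1/2}N)(1+t)^{-3/2},\qquad j=1,2,
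\end{equation}
where $C_1$ does not depend on $\delta$. We now fix $\delta$ so that $C_1\delta^{1/2}\le1/8$, and put $\tau=8/\delta$.

{\it Step 3. Damping of the high frequencies.} On $[t,t+\tau]\subset[0,T]$, let $f$ solve $\partial_sf=i\Box f-Vf$ with $f(t)=K(t)$. Let $f^\circ(s)=e^{i(s-t)\Box}K(t)$ and $\mathcal D=\int_t^{t+\tau}\|V^{1/2}f\|^2ds$. The energy identity and Duhamel's formula give
\[
\|f(t+\tau)\|^2=\|K(t)\|^2-2\mathcal D,\qquad\|f(s)-f^\circ(s)\|^2\le C\tau\mathcal D .
\]
Since $V\ge c$ where $|r_1|\ge1$ and $|r_2|\ge1$,
\[
\|K(t)\|^2=\|f^\circ(s)\|^2\le C\|V^{1/2}f(s)\|^2+C\tau\mathcal D+\sum_{j=1,2}\|{\bf 1}_{|r_j|\le1}f^\circ(s)\|^2 .
\]
The free flow moves $r_1$ with velocity $\zeta$, the frequency in $r_2$. If $|\zeta|>\delta$, a trajectory spends a time at most $2/\delta=\tau/4$ in the unit disc. By Plancherel's formula, and by symmetry,
\[
\frac1\tau\int_t^{t+\tau}\|{\bf 1}_{|r_j|\le1}f^\circ(s)\|^2ds\le\|\Pi_jK(t)\|^2+\frac14\|K(t)\|^2,\qquad j=1,2 .
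\]
Averaging over $s$ gives $\|K(t)\|^2\le C_2\mathcal D+2\sum_j\|\Pi_jK(t)\|^2$, for a constant $C_2\ge2$. With $\vartheta=2/C_2$ we obtain
\begin{equation}\label{contr}
\|f(t+\tau)\|^2\le(1-\vartheta)\|K(t)\|^2+2\vartheta\sum_{j=1,2}\|\Pi_jK(t)\|^2 .
\end{equation}

{\it Step 4. The $L^2$ bound.} We may assume $N\ge8C_1$. Then (\ref{low}) gives $\|\Pi_jK(t)\|\le\frac N4(1+t)^{-3/2}$. By (\ref{contr}) and (\ref{F}),
\[
\|K(t+\tau)\|\le\|f(t+\tau)\|+\int_t^{t+\tau}\|F\|\le\big[(1-\tfrac38\vartheta)N+C\big](1+t)^{-3/2}.
\]
Choose $t_0$ so that $(1+t+\tau)^{3/2}\le(1+\vartheta/4)(1+t)^{3/2}$ for $t\ge t_0$. Then $(1+t)^{3/2}\|K(t)\|$ is at most $(1-\vartheta/8)N+C$ for $t\ge t_0+\tau$. It is at most $C$ for $t\le t_0+\tau$. Hence $N\le C$.

{\it Step 5. Derivatives.} The function $K/\Mf$ satisfies the equation of $K$ with an additional constant drift and with source $F/\Mf$. Let $n_m=\|K/\Mf\|_{H^m}$ and $n_{-1}=0$. We differentiate the equation and apply the energy estimate. Since $|\nabla V|\le C\sqrt V$, the terms with exactly one derivative on $V$ are absorbed by the damping, at the cost of $Cn_{m-1}^2$. With (\ref{F}) this gives
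\[
\frac d{dt}n_m^2\le C\big(n_{m-1}^2+n_mn_{m-2}+n_m(1+t)^{m/2}\big).
\]
By induction, $n_m\le C(1+t)^{m/2+1}$. Interpolating with Step 4, for $0\le\sigma\le m$,
\[
\|K/\Mf\|_{H^\sigma}\le C(1+t)^{-3/2+\sigma/2+5\sigma/(2m)}.
\]
We take $m$ large. The trace theorem, with $\sigma$ slightly above $1$, gives the second bound of the proposition. The Sobolev embedding in $\RR^4$, with $\sigma$ slightly above $2$, gives the third.
\end{proof}

\section{Imaging through the Random Medium}

\subsection{The Mean and Covariance of the Plane Wave Correlations}

Let $I(\kappa)$ be as in (\ref{dec}), and put
\[
\Gamma(\kappa,\kappa')=\EE[I(\kappa)\overline{I(\kappa')}]-\EE I(\kappa)\,\overline{\EE I(\kappa')},\qquad\Phi(P)=(1+b_T^2|P|^2)^{-2}.
\]

\begin{proposition}\label{cov}
Let $0<\eps\le1/2$. For all $b\ge A^{-1}$,
\begin{align}
\big|\EE I(\kappa)-\pi b^2e^{-b_\eff^2|\kappa|^2/4}\big|&\le Cb^2T^{-1}\Phi(\kappa),\label{c0}\\
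|\Gamma(\kappa,\kappa')|&\le CT^{2+\eps}b^2b_T^{-2}\,\Phi(P).\label{c1}
\end{align}
If $b=O(T^{3/2-\eps})$, then
\begin{equation}\label{c2}
\Big|\Gamma(\kappa,\kappa')-\frac{\pi^2b^2}{\bar\gamma_2k^2m_0}e^{-\beta^2|P|^2/4}\Big|\le C\frac{b^2}T\Big(T^{-\eps/3}+\Big|\frac\kappa{\sqrt T}\Big|_*+\Big|\frac{\kappa'}{\sqrt T}\Big|_*\Big)\Phi(P).
\end{equation}
\end{proposition}

The leading term in (\ref{c2}) comes from the pairing $M_2$. It is the covariance that Gaussian fields would have.

\begin{proof}
{\it Step 1. The mean.} Solving (\ref{mom}) for two factors gives
\[
\EE I(\kappa)=\pi b^2\exp\Big(-\frac{b^2|\kappa|^2}4+\frac{iT|\kappa|^2}2-\int_0^TD_s((T-s)\kappa)\,ds\Big).
\]
The integral is at least $cT|T\kappa|_*^2$. In terms of $z$ it equals
\[
\frac{k^2}4\int_0^L\big[\gamma_0(0)-\gamma_0(z\kappa/k)\big]dz=\frac{\bar\gamma_2L^3|\kappa|^2}{12}+O(T^5|\kappa|^4).
\]
For $T|\kappa|\le1$ the left side of (\ref{c0}) is thus at most $Cb^2(T|\kappa|^2+T^5|\kappa|^4)e^{-cb_T^2|\kappa|^2}$. For $T|\kappa|\ge1$ it is at most $Cb^2e^{-cT-b^2|\kappa|^2/4}$. By (\ref{poly}), both cases give (\ref{c0}).

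{\it Step 2. A formula for the covariance.} The product of the two means corresponds to $M_1$. Setting $x_1=x_3$, $x_2=x_4$ and integrating over $\bar x$, we get
\[
\Gamma=e^{-\Lambda(T)}\int\Psi(r)(M-M_1)(T,0,r)\,dr,\qquad\Psi(r)=\frac{\pi b^2}2\exp\Big(-\frac{b^2|P|^2}8-\frac{|r|^2}{2b^2}\Big).
\]
Define $\cL_s(f)=\int\Psi(r)\,(S_1(T,s)f)(0,r)\,dr$. Duhamel's formula gives
\begin{equation}\label{duh}
\Gamma=-e^{-\Lambda(T)}\int_0^T\cL_s\big((V-V_1)M(s)\big)\,ds .
\end{equation}
From now on $u=T-s$, so $h(s)=uP/2$. By (\ref{S1}) and (\ref{poly}),
\[
e^{-\Lambda(T)}|\cL_s(f)|\le C\Phi(P)\int\Omega_u(\zeta)\,|\hat f(-u\zeta,\zeta)|\,d\zeta,\qquad
\Omega_u=\frac{b^4}{(1+b_u^2(|\zeta|^2+|P|^2))^{4}}.
\]
Here we used $\hat\Psi=\pi^2b^4e^{-b^2|P|^2/8-b^2|\zeta|^2/2}$ and $\Lambda(T)\ge cT|TP|_*^2$. In Steps 3 and 4 we omit the common factor $\Phi(P)$ from all the bounds.

Let $\rho=u^2(|\zeta|^2+|P|^2)$. By scaling, for $n\in\{-\frac12,0,2\}$,
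\begin{equation}\label{Om}
\int\Omega_u\,d\zeta\le\frac{Cb^4}{b_u^2},\qquad\int\Omega_u\rho\,|\zeta|^n\,d\zeta\le\frac{Cb^4u^2}{b_u^{4+n}},\qquad\|\Omega_u\rho\|_{L^2(d\zeta)}\le\frac{Cb^4u^2}{b_u^3}.
\end{equation}
We split $M=M_1+\sum_{j=2}^4(M_j-M_0)+K$. At the point $(r_1,\zeta)=(-u\zeta,\zeta)$,
\begin{align}
|\widehat{(V-V_1)M_1}|&\le C\rho\,\big[(1+s)^{-3}+|\zeta|^2e^{-cs|u\zeta|_*^2}\big],\label{t1}\\
|\widehat{(V-V_1)(M_2-M_0)}|&\le C\rho\,(1+s)^{-1},\label{t2}\\
|\widehat{(V-V_1)(M_j-M_0)}|&\le C\rho\,e^{-cs},\qquad j=3,4,\label{t3}\\
|\widehat{(V-V_1)K}|&\le C\rho\,\|K(s,-u\zeta,\cdot)\|_{L^2}\le C\rho\,(1+s)^{-1+\eps}.\label{t4}
\end{align}
For (\ref{t1}), combine (\ref{M1}) with Lemma \ref{pot}(b) at $q=\zeta-p_2$, and use $|p_2|_*^2e^{-cs|sp_2|_*^2}\le C(1+s)^{-3}$. The bounds (\ref{t2}) and (\ref{t3}) follow from Lemmas \ref{pot}(b) and \ref{pair} by H\"older's inequality. The bound (\ref{t4}) follows from (\ref{VK}) and Proposition \ref{cum}.

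{\it Step 3. The general bound.} By (\ref{Om})--(\ref{t4}), the contribution of time $s$ to (\ref{duh}) is at most
\[
Cb^4u^2b_u^{-4}\big[(1+s)^{-1+\eps}+b_u^{-2}\big].
\]
The times $s\le T/2$ therefore contribute at most
\begin{equation}\label{early}
Cb^4b_T^{-4}T^{2+\eps}.
\end{equation}
If $b^2\ge T$, the times $s\ge T/2$ contribute at most
\[
CT^{-1+\eps}\int_0^Tb^4u^2b_u^{-4}\,du=\tfrac13CT^{2+\eps}b^2b_T^{-2}.
\]
This proves (\ref{c1}) for $b^2\ge T$. For $b^2\le T$ it will follow from (\ref{c2}).

{\it Step 4. The error terms when $b=O(T^{3/2-\eps})$.} We show that all but one of the contributions to (\ref{duh}) are $O(b^2T^{-1-\eps/3})$. This is true of (\ref{early}), which is at most $Cb^4T^{-4+\eps}$. It remains to treat $s\ge T/2$.

The first term of (\ref{t1}) and the terms (\ref{t3}) contribute $O(b^2T^{-3})$. For the second term of (\ref{t1}) we use
\[
|\zeta|^2e^{-cs|u\zeta|_*^2}\le CT^{-5/4}u^{-5/2}|\zeta|^{-1/2}+e^{-cT}|\zeta|^2 .
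\]
By (\ref{Om}) it contributes at most
\[
CT^{-5/4}\int_0^\infty b^4u^{-1/2}b_u^{-7/2}du+Ce^{-cT}\le CT^{-5/4}b^2 .
\]
For $K$ we use the first inequality of (\ref{t4}), the Cauchy-Schwarz inequality in $\zeta$, and the $L^2$ bound of Proposition \ref{cum}. The contribution is at most
\[
C\int_{T/2}^T\|\Omega_u\rho\|_{L^2}\,\frac{\|K(s)\|}u\,ds\le CT^{-3/2}\int_0^\infty b^4u\,b_u^{-3}du\le CT^{-3/2}b^{7/3}.
\]
The remaining term is $Y=M_2-M_0$. It solves $\partial_sY=i\Box Y-V_2Y-W_2M_0$, so
\[
-(V-V_1)Y=(\partial_s-i\Box+V_1)Y+W_2M_0-(V-V_2)Y .
\]
Consequently
\[
-\int_{T/2}^T\cL_s((V-V_1)Y)\,ds=\cL_T(Y(T))-\cL_{T/2}(Y(T/2))+\int_{T/2}^T\cL_s\big(W_2M_0-(V-V_2)Y\big)ds .
\]
By Lemmas \ref{pot} and \ref{pair}, the $L^1(dr_2)$ norms of $Y$ and of $W_2M_0-(V-V_2)Y$ are $O(s^{-1})$ and $O(s^{-2})$, uniformly in $r_1$. By (\ref{Om}), the last two terms contribute $O(b^4T^{-4})$ and $O(b^{8/3}T^{-2})$. Since $b=O(T^{3/2-\eps})$ and $\eps\le1/2$, all these errors have the required size.

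{\it Step 5. The leading term.} We are left with $G=e^{-\Lambda(T)}\cL_T(Y(T))$. Undoing the normalization,
\[
G=\int\Psi(r)\,e^{i\bar\kappa\cdot(TP-r)}\Big(e^{-\Theta(r)}-e^{-2\int_0^TR_s(0)ds}\Big)dr,\qquad
\Theta(r)=\int_0^T\big[D_s(r)+D_s(r-(T-s)P)\big]ds .
\]
If $T|P|\ge1$, then $|G|\le Cb^2e^{-cT-b^2|P|^2/8}$ by Lemma \ref{pair}. In this case $G$ and the Gaussian term in (\ref{c2}) are both $O(b^2T^{-2}\Phi(P))$.

Now let $T|P|\le1$. The region $|r|\ge1$ contributes $O(b^2e^{-cT})$, as in the proof of Lemma \ref{pair}. So does the second exponential on $|r|\le1$. For $|r|\le1$, returning to the variable $z$, we have $\Theta=\Theta_2+O(T|r|^4+T^5|P|^4)$, where
\[
\Theta_2=\frac{\bar\gamma_2}4\int_0^L\big(|k\theta r|^2+|k\theta r-zP|^2\big)dz
=\frac{\bar\gamma_2}4\Big(2k^2m_0|r|^2-2km_1\,r\cdot P+\frac{L^3}3|P|^2\Big).
\]
Both $\Theta$ and $\Theta_2$ are at least $c(T|r|^2+T^3|P|^2)$. Moreover,
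\[
\Psi(r)=\frac{\pi b^2}2\big(1+O(b^2|P|^2+|r|^2)\big),\qquad
|e^{i\bar\kappa\cdot(TP-r)}-1|\le\min\big(2,|\bar\kappa|(|r|+T|P|)\big).
\]
It follows that
\[
G=\frac{\pi b^2}2\int_{\RR^2}e^{-\Theta_2}dr+O\Big(\frac{b^2}T\Big(\frac1T+\frac{b^2}{T^3}+\Big|\frac{\bar\kappa}{\sqrt T}\Big|_*\Big)\Phi(P)\Big).
\]
The Gaussian integral equals $2\pi(\bar\gamma_2k^2m_0)^{-1}e^{-\beta^2|P|^2/4}$. This proves (\ref{c2}).
\end{proof}

\subsection{Kirchhoff Migration of Cross Correlations}

It remains to integrate against the receiver window. Note that $a_\eff\asymp b_\eff\asymp b_T$.

\begin{lemma}\label{win}
Assume {\rm(\ref{H})} and let $Z=(a_*/b_T)^2\log^4L$. Then
\[
\int|\hat\chi|\,\Phi\,d\kappa\le CZ,\qquad
\int|\hat\chi|\,(|\hat\chi|*\Phi)\,d\kappa\le CZ,\qquad
\int\Big|\frac\kappa{\sqrt T}\Big|_*|\hat\chi|\,(|\hat\chi|*\Phi)\,d\kappa\le CT^{-1/6}Z .
\]
\end{lemma}

\begin{proof}
For $p\in\RR$ let $f(p)=\min(a/\theta_0,2/|p|)$ and $\varphi(p)=(1+b_T^2p^2)^{-1}$. Then
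\[
|\hat\chi(\kappa)|\le f(\kappa_1-\kappa^0_1)f(\kappa_2-\kappa_2^0),\qquad\Phi(P)\le\varphi(P_1)\varphi(P_2).
\]
We claim that
\begin{equation}\label{conv}
(f*\varphi)(p)\le C\,\frac{\log L}{b_T}\,\min(a_*,|p|^{-1}).
\end{equation}
Clearly $f*\varphi\le Ca/b_T$. Splitting $f$ at $|p'|=1/b_T$ gives $f*\varphi\le C\log L$, since $a\le L^A$. Together these give the bound with $a_*$. For $b_T|p|\ge1$, we split the convolution at $|p'|=|p|/2$. The two parts are at most $C/(b_T|p|)$ and $C(b_Tp)^{-2}\log(2+a|p|)$. This proves (\ref{conv}).

The first inequality of the lemma follows at once. Next, (\ref{conv}) gives
\[
\int f\,(f*\varphi)\,dp\le C\frac{a_*}{b_T}\log^2L,\qquad\int_{|p|\ge T^{1/3}}f\,(f*\varphi)\,dp\le CT^{-1/3}\frac{\log L}{b_T}.
\]
The first of these proves the second inequality. For the third, use also that $a_*\ge c$, and that $|\kappa/\sqrt T|_*\le CT^{-1/6}$ when both coordinates of $\kappa-\kappa^0$ are at most $T^{1/3}$ in size.
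\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|y|\le Aa_\eff$, formula (\ref{Jeff}) gives
\begin{equation}\label{peak}
\cJ_\eff(0)\asymp\frac{b^2a_*^2}{a^2b_T^2}.
\end{equation}
By Parseval's formula, replacing $I(\kappa)$ by $\pi b^2e^{-b_\eff^2|\kappa|^2/4}$ in (\ref{dec}) gives exactly $\cJ_\eff(\xi)$. So (\ref{c0}), Lemma \ref{win} and (\ref{peak}) give the first bound in (i). Next,
\begin{equation}\label{VG}
\Var\cJ(\xi)=\frac{\theta_0^4}{(2\pi a)^4}\iint\overline{\hat\chi(\kappa)}\,\hat\chi(\kappa')\,\Gamma(\kappa,\kappa')\,d\kappa\,d\kappa' .
\end{equation}
By (\ref{c1}), applied with $\eps/2$, and Lemma \ref{win}, this is at most $CL^{2+\eps}b^2a_*^2a^{-4}b_T^{-4}$. With (\ref{peak}) we get the second bound in (i).

For (ii), we insert (\ref{c2}) in (\ref{VG}). The function $e^{-\beta^2|P|^2/4}$ is the Fourier transform of $e^{-|X|^2/\beta^2}/(\pi\beta^2)$. The leading term is therefore
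\[
\frac{\theta_0^4}{a^4}\,\frac{\pi b^2}{\bar\gamma_2k^2m_0\beta^2}\int|\chi(X)|^2e^{-|X|^2/\beta^2}dX .
\]
After the change of variables $x=yL/L_y+\theta_0X$, this is the expression in (\ref{var}). Here $\beta\asymp b_T\asymp L^{3/2}$, so it is $\asymp b^2a_*^2a^{-4}L^{-4}$. By Lemma \ref{win} the error is at most $Cb^2a_*^2a^{-4}L^{-4-\eps/3}\log^4L$. This proves (\ref{var}), and the order of the variance follows from (\ref{peak}).

For (iii), the bias is negligible by (i). If $b\le L^{5/4}$, part (ii) shows that the relative variance is $\asymp(L/(a_*b))^2$. If $b\ge L^{5/4}$, then $a_*b/L\ge cL^{1/4}$, and (i) with $\eps=1/4$ bounds the relative variance by $CL^{-1/4}$. This proves the equivalence.

All the estimates are uniform in $k\in[A^{-1},A]$, and $\cJ_\eff(0)$ does not depend on $k$. Since $w$ has constant phase on $(0,\infty)$, we have $|\mathcal I_\eff(0,0)|=\cJ_\eff(0)\int_0^\infty|w|\,d\omega$. Minkowski's inequality in (\ref{Idef}), with $|\mathcal S|\le1$, gives the last assertion.
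\end{proof}

\end{document}
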